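\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\def\R{\mathbb R}
\DeclareMathOperator{\acn}{acn}

\begin{document}

\title{Total Curvature and Visual Angle of Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Buck and Simon: a smooth knot with
length $L$, thickness radius $R$ and total curvature $\kappa$ has average
crossing number less than $4\,(L/R)\,\kappa$. The proof yields more, namely
$$\text{average crossing number}\;\leq\;\frac{1}{8\pi}\,\frac{L}{R}\,(\kappa-\pi)\;.$$

The integrand that counts crossings is at most a product of two factors.
Thickness bounds the first by $1/(2R)$. The second integrates to the visual
angle of the knot from one of its own points, which is at most $\kappa-\pi$.
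Each of these facts is proved from the definitions in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

Knotting forces a curve to bend: by the F\'ary--Milnor theorem
\cite{Fary,Milnor}, a nontrivial knot has total curvature greater than $4\pi$.
Do many crossings force it to bend much more? Without a further hypothesis,
they do not.

\begin{example}[Many crossings, little bending]
For odd $n\geq3$, the $(2,n)$ torus knot has crossing number $n$, yet it can be
placed so that its height function has just two maxima and two minima.
Squeezing it toward a vertical line brings the total curvature as close to
$4\pi$ as we like (see \cite{Milnor}). The squeezing also pushes the strands
together, so that only a very thin rope could follow the resulting curve.
\end{example}

Buck and Simon \cite{BS07} proved that this loss of thickness cannot be
avoided. We use their definitions. A \emph{smooth knot} is a simple closed
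regular curve $K\subset\R^3$ of class $C^2$. Its length is $L$, its unit
tangent at $x$ is $T_x$, and its total curvature is $\kappa(K)=\int_K|T'|$.
Derivatives and integrals along curves are taken with respect to arclength.

\begin{defn}
The \emph{thickness radius} $R=R(K)$ is the supremum of the radii for which the
normal disks centered at the points of $K$ are pairwise disjoint and form a
tubular neighborhood. The \emph{ropelength} is $E_L(K)=L/R$.
\end{defn}

\begin{defn}
The \emph{average crossing number} $\acn(K)$ is the mean, over all directions,
of the number of crossings in the orthogonal projection of $K$. As in
\cite{BS07}, we work with it in the integral form given by Freedman, He and
Wang \cite{FHW}:
\begin{equation}\label{gauss}
\acn(K)=\frac1{4\pi}\int_{x\in K}\int_{y\in K}
\frac{|(T_x\times T_y)\cdot(y-x)|}{|y-x|^3}\;.
\end{equation}
(This is the area formula for the map $(x,y)\mapsto (y-x)/|y-x|$.)
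\end{defn}

We shall prove their theorem in the following sharper form.

\begin{theorem}\label{main}
Every smooth knot $K$ in $\R^3$ satisfies
$$\acn(K)\;\leq\;\frac1{8\pi}\,E_L(K)\,\bigl(\kappa(K)-\pi\bigr)\;.$$
In particular, $\acn(K)<4\,E_L(K)\,\kappa(K)$.
\end{theorem}

The proof in \cite{BS07} divides (\ref{gauss}) into a near part and a far part.
The near part is handled by Schur's comparison theorem. The far part needs an
``illumination'' lemma, which is obtained from a packing lemma, an oscillation
lemma, and a combinatorial study of how a curve visits concentric shells.
Ernst and Por \cite{EP} later proved $\acn(K)\leq c\,E_L(K)\sqrt{\kappa(K)}$
for some constant $c$, as conjectured in \cite{BS07}.

Our proof, which is contained in Sections \ref{lemmas} and \ref{proof}, treats
all pairs of points alike and quotes nothing beyond (\ref{gauss}). Its
ingredients are known separately. Lemma \ref{chords} is part of the description
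of thickness by tangent circles, due to Gonzalez and Maddocks \cite{GM} and to
Cantarella, Kusner and Sullivan \cite[Lemmas 1 and 2]{CKS}. Lemma \ref{visual}
is the radial projection estimate used by Ekholm, White and Wienholtz
\cite{EWW} for minimal surfaces. It is also a form of the Rolle theorem of
Khovanskii and Yakovenko \cite{KY}, and the device of following the angle
between position and velocity is taken from that circle of ideas (compare
\cite[Lemma 2.7]{Slapar} for plane curves). The product that majorizes the
integrand of (\ref{gauss}) is the integrand of Buck and Simon's symmetric
energy \cite{BS99}. What we add is the observation that thickness should be
applied to just one factor of that product, because the other factor then
integrates to a visual angle.

\section{Lemmas on thickness and total curvature}\label{lemmas}

Both lemmas concern the same quantity. For distinct points $x,y\in K$, put
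$$w(x,y)=\frac{|T_x\times(y-x)|}{|y-x|^2}\;.$$
This is the sine of the angle between the chord and the tangent at the
\emph{first} point, divided by the length of the chord.

A ball of radius less than $R$ that is tangent to the knot has no point of the
knot inside it. So a short chord must be nearly tangent.

\begin{lemma}[Chords and thickness]\label{chords}
For all distinct $x,y\in K$,
$$w(x,y)\leq\frac1{2R}\;.$$
\end{lemma}

\begin{proof}
Take $0<\rho<R$ and a unit vector $n\perp T_x$. Let $c=x+\rho n$, and let $z$
be a point of $K$ nearest to $c$. Then $c-z\perp T_z$ and $|c-z|\leq\rho$, so
the closed normal disks of radius $\rho$ at $z$ and at $x$ both contain $c$.
Hence $z=x$. Therefore $|y-c|^2\geq\rho^2$, which expands to
$$2\rho\;n\cdot(y-x)\leq|y-x|^2\;.$$
The maximum of $n\cdot(y-x)$ over unit vectors $n\perp T_x$ is
$|T_x\times(y-x)|$. Now let $\rho\to R$.
\end{proof}

Next, stand at $x$ and watch a point $y$ travel once around the knot. The line
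of sight turns with speed $w(y,x)$, and we call its total turning the
\emph{visual angle}. The line of sight always turns toward the direction in
which $y$ is moving. This closes the angle between the two directions, and only
curvature can open it again.

\begin{lemma}[Visual angle and curvature]\label{visual}
For every $x\in K$,
$$\int_{y\in K}w(y,x)\;\leq\;\kappa(K)-\pi\;.$$
\end{lemma}

\begin{proof}
Put the origin at $x$, and let $y(s)$ be a unit speed parametrization of $K$
with $y(0)=y(L)=0$. For $0<s<L$, write $T=y'$, $r=|y|$ and $u=y/r$, and let
$\theta\in[0,\pi]$ be the angle between $u$ and $T$. Then
$w(y,x)=(\sin\theta)/r$. From $r'=\cos\theta$ we get
$u'=(T-u\cos\theta)/r$, so
\begin{equation}\label{cos}
(\cos\theta)'=(u\cdot T)'=\frac{\sin^2\theta}{r}+u\cdot T'\;.
\end{equation}
Since $T'\perp T$, we have $|u\cdot T'|\leq|T'|\sin\theta$. Wherever
$0<\theta<\pi$, dividing (\ref{cos}) by $\sin\theta$ therefore gives
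\begin{equation}\label{angle}
\frac{\sin\theta}{r}\;\leq\;|T'|-\theta'\;.
\end{equation}

The function $\theta$ is locally Lipschitz, being the spherical distance
between the $C^1$ paths $u$ and $T$. Where it takes an extreme value $0$ or
$\pi$ and is differentiable, we have $\theta'=\sin\theta=0$. So (\ref{angle})
holds almost everywhere, and we may integrate it:
$$\int_\epsilon^{L-\epsilon}\frac{\sin\theta}{r}\,ds
\;\leq\;\kappa(K)-\theta(L-\epsilon)+\theta(\epsilon)\;.$$
As $\epsilon\to0$, we have $u(\epsilon)\to T_x$ and $u(L-\epsilon)\to-T_x$, so
$\theta(\epsilon)\to0$ and $\theta(L-\epsilon)\to\pi$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $u=(y-x)/|y-x|$. The triple product $(T_x\times T_y)\cdot u$ is unchanged
when $T_x$ and $T_y$ are replaced by their components perpendicular to $u$, so
its size is at most $|T_x\times u|\,|T_y\times u|$. Thus the integrand of
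(\ref{gauss}) is at most $w(x,y)\,w(y,x)$. Apply Lemma \ref{chords} to the
first factor and Lemma \ref{visual} to the second:
\begin{align*}
4\pi\acn(K)&\leq\int_{x\in K}\int_{y\in K}w(x,y)\,w(y,x)\\
&\leq\frac1{2R}\int_{x\in K}\int_{y\in K}w(y,x)
\;\leq\;\frac{L}{2R}\,\bigl(\kappa(K)-\pi\bigr)\;.
\end{align*}
This proves the theorem. \qed

\medskip
The two remaining sections record by-products of the argument.

\section{Bounds for knot energies}

The symmetric and normal energies studied in \cite{BS99} are
$$E_S(K)=\int_{x\in K}\int_{y\in K}w(x,y)\,w(y,x)\;,\qquad
E_N(K)=\int_{x\in K}\int_{y\in K}w(y,x)^2\;.$$
In either integral we can bound one factor by Lemma \ref{chords} and integrate
the other by Lemma \ref{visual}. Hence both energies are at most
$\frac12E_L(K)(\kappa(K)-\pi)$. A round circle has $w\equiv1/(2R)$, and gives
equality in both lemmas and both energy bounds.

For the M\"obius energy, Buck and Simon appeal to their illumination lemma. It
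says that if the distance $r$ from a fixed point is at least $2$ along a smooth
arc $Y$, then $\int_Y r^{-2}\leq16+43\,\kappa(Y)$. We did not need this lemma,
but it too follows from (\ref{cos}), which is valid on any arc that misses the
origin. Put the origin at the fixed point. Since $1/r\leq1-1/r\leq1$,
$$\Bigl[\Bigl(1-\frac1r\Bigr)\cos\theta\Bigr]'
=\frac{\cos^2\theta}{r^2}
+\Bigl(1-\frac1r\Bigr)\Bigl(\frac{\sin^2\theta}{r}+u\cdot T'\Bigr)
\;\geq\;\frac1{r^2}-|T'|\;.$$
The function in square brackets lies between $-1$ and $1$, so
$\int_Y r^{-2}\leq2+\kappa(Y)$.

\section{Can the method give the square root?}

It can, if we add the excluded volume argument of \cite{BS99}. The result is
the theorem of Ernst and Por \cite{EP}, with coefficient $1$. We know their
paper only through its abstract, and do not claim that the way volume is
balanced against curvature below is new.

\begin{prop}
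Every smooth knot satisfies $\acn(K)<E_L(K)\sqrt{\kappa(K)}$.
\end{prop}

\begin{proof}
Scale so that $R=1$, and write $\kappa=\kappa(K)$. Fix $x\in K$ and $\rho>0$,
and put $r=|y-x|$ and $f(y)=w(x,y)\,w(y,x)$. Each factor of $f$ is at most
$1/r$ by definition, and at most $1/2$ by Lemma \ref{chords}. In particular,
Lemma \ref{visual} gives $\int_{r>\rho}f\leq\kappa/\rho$.

For the rest of the knot we use the open unit normal disks $D_y$, which are
pairwise disjoint. The volume element of the tube at $y+v\in D_y$ is
$(1-v\cdot T')\,dv\,ds$. It is positive, because Lemma \ref{chords} gives
$|T'|\leq1$ in the limit of short chords, and its integral over $D_y$ is
$\pi\,ds$. For $z\in D_y$ we have $|z-x|\leq r+1$, so
$$f(y)\leq\min\Bigl(\frac14,\frac1{r^2}\Bigr)\leq\frac{9}{4(r+1)^2}
\leq\frac{9}{4|z-x|^2}\;.$$
Integrating over the disks $D_y$ with $r\leq\rho$, we obtain
$$\pi\int_{r\leq\rho}f\;\leq\;\frac94\int_{|z-x|\leq\rho+1}\frac{dz}{|z-x|^2}
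\;=\;9\pi(\rho+1)\;.$$
The choice $\rho=\sqrt\kappa/3$ now gives $\int_K f\leq6\sqrt\kappa+9$. By
Lemma \ref{visual}, $\kappa\geq\pi>9/4$, so
$\int_Kf<12\sqrt\kappa<4\pi\sqrt\kappa$. Integrate over $x$ and use the first
inequality displayed in Section \ref{proof}.
\end{proof}

\end{document}
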